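\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A global one-form for the spectral flow]{Integral formulas and a global
one-form for the spectral flow in von Neumann algebras}
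\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an integral formula for the spectral flow of any path of selfadjoint
Breuer-Fredholm operators whose spectral part near zero is absolutely
continuous. The domains may vary, and the weight is any Borel function for which
the integral converges absolutely. For every $\sigma$-finite semifinite von
Neumann algebra we then construct a single continuous closed one-form that
computes the spectral flow of all rectifiable paths of bounded or unbounded
operators. The existence of such a form was left open by Carey, Potapov and
Sukochev. For ordinary Fredholm operators we give an explicit real-analytic
form. Finally we show that for factors $\sigma$-finiteness is necessary if the
form is to be given by a trace, and that for infinite factors the endpoint term
of a continuous form cannot be unitarily invariant.
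\end{abstract}

\maketitle

\section{Introduction}

The idea that the spectral flow of Atiyah, Patodi and Singer \cite{aps} is the
integral of a one-form goes back to Singer \cite{s}. Integral formulas for
bounded perturbations of a summable operator were proved by Getzler \cite{g}
and, for Phillips' real-valued spectral flow in a semifinite von Neumann algebra
\cite{p}, by Carey--Phillips \cite{cp1}\cite{cp2}. Building on \cite{blp}, Wahl
\cite{w1} described the real-valued spectral flow as a winding number. From this
she obtained formulas of the type
\begin{equation}\label{intro}
\spfl((D_t)_{t\in[0,1]})=\int_0^1\tau(\dot D_t\,h(D_t))\,dt+\text{endpoint terms}
\end{equation}
for $C^1$-paths with common domain and $\tau$-compact resolvents, under
regularity conditions in the trace norm \cite[Theorems 6.4 and 6.5]{w1}; see
also \cite{w2} and \cite[Appendix A]{aw}.

The most general semifinite version known to us is due to
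Carey--Potapov--Sukochev \cite{cps}. It covers norm-$C^1$ paths of bounded
operators, with a positive $C^2$ weight $h$ supported in the essential spectral
gap, and unbounded paths with common domain that are $C^1$ in the graph norm.
Varying domains were treated recently by Alexander--Carey--Levitina--Rennie
\cite{aclr}, for the ordinary spectral flow and for Cayley transforms that are
differentiable in a Schatten norm. In all these results the one-form is defined
only on part of the space of Fredholm operators, so it has to be chosen
according to the path. The authors of \cite{cps} point out that their methods do
not yield one form for all paths.

Our first result, Theorem \ref{main}, establishes \eqref{intro} whenever
$\phi(D_t)$ is continuous in norm and absolutely continuous in $L^1$ (in the
sense of Def.~\ref{defac}) for the test functions $\phi$ on an interval around
zero. There is no condition on the domains or on the spectrum outside this
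interval, and $h$ is any Borel function for which the integral converges
absolutely. The theorem applies to every path of selfadjoint Breuer-Fredholm
operators with absolutely continuous resolvents. We obtain it as a spectral
averaging formula in the sense of Birman--Solomyak \cite{bs}. The link between
spectral averaging and spectral flow is due to Azamov--Carey--Sukochev
\cite{acs}, who considered bounded perturbations of an operator with
$\tau$-compact resolvent.

Our second result removes the dependence of the form on the path. If the algebra
is $\sigma$-finite, in particular if it acts on a separable Hilbert space, one
continuous closed one-form computes the spectral flow of all paths of finite
length in the gap metric (Theorem \ref{global}). For ordinary Fredholm operators
there is a real-analytic form (Theorem \ref{analytic}). For instance, if $K$ is
a fixed injective positive trace class operator, then
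$$\spfl((D_t)_{t\in[0,1]})=\frac1\pi\int_0^1
\Tr\bigl(K(D_t+iK)^{-1}\dot D_t(D_t-iK)^{-1}\bigr)\,dt$$
for every $C^1$-loop of selfadjoint Fredholm operators with common domain.

Theorem \ref{global} is sharp in two respects. A semifinite factor carries a
continuous global form given by a trace if and only if it is $\sigma$-finite
(Theorem \ref{nonsep}). Moreover, for an infinite factor no continuous form
gives the spectral flow of all paths with unitarily equivalent endpoints without
an endpoint term (Theorem \ref{noinv}), although a locally bounded form always
does (Prop.~\ref{bounded}). We have not been able to decide whether the global
form can be chosen differentiable for a factor of type II$_\infty$.

In \S\ref{wind} we recall the definition of the spectral flow. The integral
formula is proved in \S\ref{intfor}, the global forms are constructed in
\S\ref{form}, and the two negative results follow in \S\ref{obstr}. In
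\S\ref{example} we work out an example with varying boundary conditions.

Paths are parametrized by $[0,1]$ unless stated otherwise. Statements of
\cite{w1} are numbered as in the arXiv version.

\section{Winding number and spectral flow}
\label{wind}

Let $\N\subset B(\Hi)$ be a von Neumann algebra with a faithful normal
semifinite trace $\tau$, and let $K(\N)$ be the closed ideal generated by the
projections of finite trace. Every projection in $K(\N)$ has finite trace. We
write $L^p=L^p(\N,\tau)$ with norm $\|A\|_p=\tau(|A|^p)^{1/p}$, and
$l^1=L^1\cap\N$ with norm $\|A\|+\|A\|_1$.

The letter $D$ always denotes a selfadjoint operator affiliated to $\N$, and $I$
an open, possibly unbounded, interval containing $0$. Functions on $I$ are
extended by zero. We call $D$ \emph{Fredholm on $I$} if $\tau(1_J(D))<\infty$
for all compact $J\subset I$, or equivalently if $\phi(D)\in K(\N)$ for all
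$\phi\in C_c(I)$. Thus $D$ is Breuer-Fredholm if and only if it is Fredholm on
some $I$.

\begin{ddd}
A path $(D_t)$ is {\rm $I$-continuous} if $t\mapsto\phi(D_t)$ is a continuous
path in $K(\N)$ for every $\phi\in C_c(I)$.
\end{ddd}

The paths for which the spectral flow is defined in \cite{w1} are $I$-continuous
for small $I$, by \cite[Lemma 2.4]{w1}. They include all gap continuous paths of
Breuer-Fredholm operators.

For bounded operators the trace bound in the next lemma appears in
\cite[\S3]{cps}.

\begin{lem}\label{bound}
Let $(D_x)$ be a family over a topological space such that
$x\mapsto\phi(D_x)\in\N$ is continuous for all $\phi\in C_c(I)$. Let $D_{x_0}$
be Fredholm on $I$ and let $J\subset I$ be compact. Then there is $C$ such that
for all $x,y$ near $x_0$, all $p\ge1$ and all bounded Borel functions $\phi$
vanishing outside $J$
$$\tau(1_J(D_x))\le C,\qquad
\|\phi(D_x)-\phi(D_y)\|_p\le(2C)^{1/p}\|\phi(D_x)-\phi(D_y)\|\ .$$
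\end{lem}

\begin{proof}
Choose $g\in C_c(I)$ with $g|_J=1$ and let $P=1_{\supp g}(D_{x_0})$. If
$\|g(D_x)-g(D_{x_0})\|<1$, then $1_J(D_x)\wedge(1-P)=0$, hence
$\tau(1_J(D_x))\le\tau(P)=:C$. The second estimate holds since
$\phi(D_x)-\phi(D_y)$ is supported under $1_J(D_x)\vee1_J(D_y)$.
\end{proof}

The winding number of a piecewise $C^1$-path $u$ of invertible elements in
$1+l^1$ is
\begin{equation}\label{w}
w(u)=\frac1{2\pi i}\int_0^1\tau(u_t^{-1}\dot u_t)\,dt\ .
\end{equation}
It is invariant under homotopies with fixed endpoints and therefore extends to
continuous paths. It is additive under concatenation and under pointwise
products, and $w(e^{2\pi iB_t})=\tau(B_1-B_0)$ for a continuous path $B$ in
$l^1$. See \cite[\S1]{hs} and \cite[\S3]{w1}.

A \emph{transition function} on $I$ is a real function $H\in C(\R)$ such that
$H-1_{\ge0}$ has compact support in $I$. We put
$\eta_H(D)=\tau((1_{\ge0}-H)(D))$. The spectral flow of an $I$-continuous path
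is
\begin{equation}\label{sf}
\spfl((D_t))=w(e^{2\pi iH(D_t)})+\eta_H(D_1)-\eta_H(D_0)\ .
\end{equation}
The first term is defined by Lemma \ref{bound}. If $H$ is replaced by $H+\phi$
with $\phi\in C_c(I)$, this term changes by $\tau(\phi(D_1)-\phi(D_0))$, so the
sum does not depend on $H$. It is additive and invariant under homotopies with
fixed endpoints.

For invertible endpoints \eqref{sf} is \cite[Def.~4.1]{w1}. In general an
endpoint $D$ is joined to an invertible operator by the segment
$D+s(1_{[0,\ve]}-1_{[-\ve,0)})(D)$, $s\in[0,\ve]$. Along it the nonnegative
spectral projection is constant and \eqref{sf} vanishes. Hence, by
\cite[Prop.~4.3]{w1}, \eqref{sf} is Phillips' spectral flow whenever the bounded
transform of the path is continuous.

For $\lambda\in I$ and $k=0,1$ we set
$$\xi(\lambda)=\spfl((D_t-\lambda)),\qquad
N_k(\lambda)=\tau\bigl((1_{\ge0}-1_{\ge\lambda})(D_k)\bigr)\ .$$

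\begin{lem}\label{average}
For an $I$-continuous path $\xi(0)-\xi(\lambda)=N_1(\lambda)-N_0(\lambda)$. In
particular $\xi$ is a locally bounded Borel function. For every smooth
transition function $H$
$$\int_IH'(\lambda)\xi(\lambda)\,d\lambda=w(e^{2\pi iH(D_t)})\ .$$
\end{lem}

\begin{proof}
Formula \eqref{sf} for the transition function $H(\cdot+\lambda)$ on $I-\lambda$
reads
$$\xi(\lambda)=w(e^{2\pi iH(D_t)})+\tau((1_{\ge\lambda}-H)(D_1))
-\tau((1_{\ge\lambda}-H)(D_0))\ .$$
This gives the first assertion. The last one follows by Fubini's theorem from
$\int H'=1$ and $\int H'(\lambda)1_{\ge\lambda}(x)\,d\lambda=H(x)$.
\end{proof}

\section{Integral formulas}
\label{intfor}

Let $\W$ be the space of continuous paths $a$ in $l^1$ with
$a_t=a_0+\int_0^t\dot a_s\,ds$ for a Bochner integrable function
$\dot a:[0,1]\to L^1$. The latter condition means that $a$ is absolutely
continuous and almost everywhere differentiable in $L^1$. The Leibniz rule
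holds, and $\W$ is a Banach $*$-algebra with norm
$\sup_t(\|a_t\|+\|a_t\|_1)+\int_0^1\|\dot a_t\|_1dt$. For selfadjoint $a\in\W$
and $s\in\R$ the exponential series yields Duhamel's formula
\begin{equation}\label{duhamel}
\frac d{dt}e^{isa_t}=is\int_0^1e^{irsa_t}\,\dot a_t\,e^{i(1-r)sa_t}\,dr\ .
\end{equation}
Hence $\|e^{isa}-1\|_\W\le|s|\,\|a\|_\W$.

Formula \eqref{w} holds for all unitary $u\in1+\W$. Indeed, on a short interval
$[t_0,t_1]$ the logarithmic series gives $u_{t_0}^*u_t=e^{ia_t}$ with $a$
selfadjoint and of class $\W$. By \eqref{duhamel} this interval contributes
$\tau(a_{t_1})/2\pi$ to both sides.

\begin{ddd}\label{defac}
A path $(D_t)$ is {\rm $I$-absolutely continuous} if $t\mapsto\phi_t:=\phi(D_t)$
belongs to $\W$ for every $\phi\in C_c^\infty(I)$.
\end{ddd}

Such a path is $I$-continuous. It need not be gap continuous, since nothing is
required of the spectral part outside $I$. Although it may have no derivative,
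the following lemma gives a meaning to the integrand of \eqref{intro}. The use
of \eqref{duhamel} in the proof follows \cite[Prop.~6.2]{w1}.

\begin{lem}\label{chain}
Let $(D_t)$ be $I$-absolutely continuous. There are real Radon measures $\mu_t$
on $I$, unique up to a null set of parameters $t$, such that for every
$\phi\in C_c^\infty(I)$ and every bounded Borel function $b$ on $\R$
\begin{equation}\label{eqchain}
\tau(b(D_t)\dot\phi_t)=\int_Ib\,\phi'\,d\mu_t\qquad\text{for almost all }t\ .
\end{equation}
For compact $J\subset I$ we have $\int_0^1|\mu_t|(J)\,dt<\infty$.
\end{lem}

\begin{proof}
Let $J\subset I$ be a compact interval and $P_t=1_J(D_t)$. We claim that
\begin{equation}\label{local}
P_t\dot\phi_tP_t=0\quad\text{almost everywhere, if $\phi$ equals a constant $c$
near $J$.}
\end{equation}
Choose $g\in C_c^\infty(I)$ with $g|_J=1$ and $g\phi=cg$. Then
$\dot g_t\phi_t+g_t\dot\phi_t=c\dot g_t$, and multiplication by $P_t$ on both
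sides gives \eqref{local}.

Now choose a real $f\in C_c^\infty(I)$ with $f(x)=x$ near $J$ and put
$$\mu_t(B)=\tau(1_B(D_t)\dot f_t)\qquad\text{for Borel sets }B\subset J\ .$$
Then $|\mu_t|(J)\le\|\dot f_t\|_1$. If $J$ runs through a sequence exhausting
$I$, these definitions are compatible for almost all $t$ by \eqref{local}. For
$a\in\W$ the function $t\mapsto\tau(b(D_t)\dot a_t)$ is measurable if
$b\in C_c(I)$, and hence, by a monotone class argument, for all bounded Borel
$b$ with compact support in $I$. Thus $\mu_t$ and $|\mu_t|$ depend measurably on
$t$. Uniqueness follows from \eqref{eqchain} with $\phi=f$ and countably many
$b$.

To prove \eqref{eqchain}, write $\phi=g\phi$ with $g\in C_c^\infty(I)$ and take
$J\supset\supp g$. The Leibniz rule gives $(1-P_t)\dot\phi_t(1-P_t)=0$, so we
may assume that $b$ vanishes outside $J$. The function
$\psi=\phi\circ f-\phi(0)$ lies in $C_c^\infty(I)$, and $\psi-\phi$ is constant
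near $J$. If $\phi(x)=\int\hat\phi(s)e^{isx}ds$, then
$\psi_t=\int\hat\phi(s)(e^{isf_t}-1)\,ds$ with convergence in $\W$. By
\eqref{local}, \eqref{duhamel} and the trace property,
$$\tau(b(D_t)\dot\phi_t)=\tau(b(D_t)\dot\psi_t)
=\int is\,\hat\phi(s)\,\tau(b(D_t)e^{isf_t}\dot f_t)\,ds
=\int_Ib\,\phi'\,d\mu_t\ .\qedhere$$
\end{proof}

For a $|\mu_t|$-integrable Borel function $h$ we write
$$\tau(\dot D_t\,h(D_t)):=\int_Ih\,d\mu_t\ .$$
The next proposition provides examples and justifies this notation.

\begin{prop}\label{gap}
Let each $D_t$ be Fredholm on $I$. Let $V_t=\kappa(D_t)$, where either
\begin{enumerate}
\item $\kappa(x)=(i-x)/(i+x)$, or
\item $\kappa(x)=e^{ix}$, $\|D_t\|\le\pi$ and $I\subset(-\pi,\pi)$.
\end{enumerate}
If $(V_t)$ is absolutely continuous in norm, then $(D_t)$ is $I$-absolutely
continuous. For almost every $t$ at which the weak derivative $\dot V_t$ exists,
and all bounded Borel functions $b$ with compact support in $I$,
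$$\int_Ib\,d\mu_t=\tau\bigl(\dot V_t\,(b/\kappa')(D_t)\bigr)\ .$$
\end{prop}

\begin{proof}
For $\phi\in C_c^\infty(I)$ we have $\phi_t=\sum_{n\in\Z}c_nV_t^n$, where $c_n$
are the Fourier coefficients of $\phi\circ\kappa^{-1}\in C^\infty(S^1)$. Hence
$\|\phi_s-\phi_t\|\le\sum|nc_n|\,\|V_s-V_t\|$. By Lemma \ref{bound} the path
$(\phi_t)$ is absolutely continuous in $l^1$ and in $L^2$. Since $L^2$ is a
Hilbert space, it is almost everywhere differentiable there. Writing
$\phi_t=g_t\phi_t$ with $g\in C_c^\infty(I)$ we see that it is almost everywhere
differentiable in $L^1$. So it lies in $\W$.

If $\dot V_t$ exists weakly, the difference quotients at $t$ are bounded and
converge $\sigma$-weakly. Therefore
$\frac d{ds}\tau(b(D_t)V_s^n)|_{s=t}=n\,\tau(\dot V_tV_t^{n-1}b(D_t))$ for
$n\in\Z$, and we may sum these identities with coefficients $c_n$ by dominated
convergence. Take $\phi$ with $\phi(x)=x$ near $\supp b$. Then
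$\kappa'\sum nc_n\kappa^{n-1}=1$ on $\supp b$, which gives the formula.
\end{proof}

In case (1) we have $V_t=2iR_t-1$ with $R_t=(D_t+i)^{-1}$, and the formula
becomes
\begin{equation}\label{res}
\int_Ib\,d\mu_t=-\tau\bigl(\dot R_t\,(D_t+i)^2b(D_t)\bigr)\ .
\end{equation}
Suppose that the $D_t$ have a common domain, endowed with the graph norm of
$D_0$, and that $t\mapsto D_t\in B(\dom D_0,\Hi)$ is absolutely continuous and
almost everywhere strongly differentiable. Then $R_t$ is absolutely continuous
and $\dot R_t=-R_t\dot D_tR_t$. So \eqref{res} is the trace of the operator
$\dot D_tb(D_t)$. It follows that
\begin{equation}\label{compare}
\int_I|h|\,d|\mu_t|\le\|\dot D_t\,h(D_t)\|_1
\end{equation}
whenever $h$ is bounded and $\dot D_th(D_t)\in L^1$.

\begin{theorem}\label{main}
Let $(D_t)$ be $I$-absolutely continuous and let $h$ be a Borel function on $I$
with
\begin{equation}\label{int}
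\int_0^1\int_I|h|\,d|\mu_t|\,dt<\infty\ .
\end{equation}
(This is automatic if $h$ is bounded with compact support in $I$.) Then $h\xi$
is Lebesgue integrable and
\begin{equation}\label{BS}
\int_0^1\tau(\dot D_t\,h(D_t))\,dt=\int_Ih(\lambda)\spfl((D_t-\lambda))\,d\lambda\ .
\end{equation}
If moreover $h\in L^1(I)$ and $\int h=1$, then
\begin{equation}\label{formula}
\spfl((D_t))=\int_0^1\tau(\dot D_t\,h(D_t))\,dt
+\int_Ih(\lambda)\bigl(N_1(\lambda)-N_0(\lambda)\bigr)\,d\lambda\ .
\end{equation}
The last integral converges absolutely, and it vanishes if $D_0$ and $D_1$ are
conjugate by a unitary in $\N$. If $h\ge0$, $H(x)=\int_{-\infty}^xh$ and
$(1_{\ge0}-H)(D_k)\in L^1$ for $k=0,1$, it equals
$\tau((1_{\ge0}-H)(D_1))-\tau((1_{\ge0}-H)(D_0))$.
\end{theorem}

\begin{proof}
First let $H$ be a smooth transition function and $u_t=e^{2\pi iH(D_t)}$. Lemma
\ref{chain} with $\phi=e^{2\pi iH}-1$ and $b=e^{-2\pi iH}$ gives
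$\tau(u_t^*\dot u_t)=2\pi i\int H'd\mu_t$. By \eqref{w} and Lemma \ref{average},
\eqref{BS} holds for $h=H'$. These functions span $C_c^\infty(I)$. Hence the
Radon measures $\int_0^1\mu_t\,dt$ and $\xi(\lambda)d\lambda$ agree.

In particular \eqref{BS} holds for bounded Borel functions with compact support
in $I$, and $|\xi(\lambda)|d\lambda\le\int_0^1|\mu_t|\,dt$. Thus \eqref{int}
implies $h\xi\in L^1(I)$, and \eqref{BS} follows by truncating $h$ and using
dominated convergence on both sides.

By Lemma \ref{average} we have $h\,\xi(0)=h\xi+h(N_1-N_0)$. Integration gives
\eqref{formula} and the absolute convergence. For conjugate endpoints $N_0=N_1$.
Finally,
$$(1_{\ge0}-H)(x)=\int_Ih(\lambda)(1_{\ge0}-1_{\ge\lambda})(x)\,d\lambda\ .$$
If $h\ge0$, the integrand has constant sign for fixed $x$, so the last assertion
follows from the theorems of Tonelli and Fubini.
\end{proof}

{\bf Remark.} Theorems 6.4 and 6.5 of \cite{w1} are the case $I=(-1,1)$,
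$h=\chi'/2$, applied to the path of bounded transforms. That path is Lipschitz
and strongly differentiable, by uniform boundedness in the first case and by
\cite[\S6]{cps} in the second. By \eqref{compare}, condition \eqref{int} also
follows from the integrability condition in \cite[Theorem 3]{cps}. The trace
class condition on the endpoints imposed there is not needed for
\eqref{formula}.

\section{A global one-form}
\label{form}

From now on $\kappa(x)=(i-x)/(i+x)$. Let $\U_F$ be the set of unitaries
$V\in\N$ such that $1-V$ is Breuer-Fredholm. It is open in the unitary group,
hence a Banach manifold with tangent spaces $iV\N_{sa}$. The map
$D\mapsto\kappa(D)$ embeds the space of all selfadjoint Breuer-Fredholm
operators, with the gap metric, into $\U_F$. It maps the manifold $\F$ of the
bounded ones diffeomorphically onto an open subset.

Let $A_V=\arg V$, with $\arg$ taking values in $(-\pi,\pi]$. Let $\delta(V)$ be
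the largest $\rho\le\pi$ such that $A_V$ is Fredholm on $(-\rho,\rho)$. By Lemma
\ref{bound} the sets $\U_\rho=\{\delta>\rho\}$, $\rho>0$, are open, and they
cover $\U_F$. For a continuous path in $\U_F$ we set
$\spfl((V_t))=\spfl((A_{V_t}))$. Since $A_{\kappa(D)}=2\arctan D$, \eqref{sf}
shows that $\spfl((\kappa(D_t)))=\spfl((D_t))$.

One-forms are real-valued. We call a one-form $\omega$ \emph{normal} if each
$\omega_V$ is $\sigma$-weakly continuous. The continuous normal forms on $\U_F$
are exactly the forms $\tau(\Theta(V)\,i^{-1}V^*dV)$, where $\Theta$ is a
continuous map into the selfadjoint part of $L^1$.

\begin{ddd}
A one-form $\omega$ on an open subset of $\U_F$ {\rm computes the spectral
flow} with {\rm endpoint function} $\eta$ if for all piecewise $C^1$-paths in
this subset
\begin{equation}\label{computes}
\spfl((V_t))=\int_0^1\omega_{V_t}(\dot V_t)\,dt+\eta(V_1)-\eta(V_0)\ .
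\end{equation}
\end{ddd}

An endpoint function exists if and only if the integral of $\omega$ over every
piecewise $C^1$-loop is its spectral flow.

Let $\omega$ be continuous and satisfy \eqref{computes}. On a contractible
neighbourhood of $V_0$ let $f(V)+\eta(V)$ be the spectral flow of any continuous
path from $V_0$ to $V$ in this neighbourhood. By \eqref{computes}, $f$ is $C^1$
and $df=\omega$. Thus $\omega$ is closed, in the sense of being locally exact.
It also follows that \eqref{computes} holds, with a Riemann--Stieltjes integral,
for all continuous paths of finite length.

We start from the analogues on $\U_F$ of the local forms of \cite{cps}. We
abbreviate $\eta_H(A_V)$ to $\eta_H(V)$.

\begin{lem}\label{localform}
Let $0<\rho<\pi$.
\begin{enumerate}
\item For $\phi\in C_c^\infty(-\pi,\pi)$ the map $\U_F\to\N$,
$V\mapsto\phi(A_V)$, is Lipschitz and $C^1$, and its derivative at each point is
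$\sigma$-weakly continuous. If $\supp\phi\subset[-\rho,\rho]$, it is $C^1$ as a
map $\U_\rho\to l^1$, and $V\mapsto\tau(Y\phi(A_V))$ has a normal differential
for all $Y\in\N$.
\item Let $H$ be a smooth transition function with
$\supp H'\subset[-\rho,\rho]$. Then $\theta_H=\tau(H'(A_V)\,i^{-1}V^*dV)$ is a
continuous normal form on $\U_\rho$. It computes the spectral flow with endpoint
function $\eta_H$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from $\phi(A_V)=\sum c_nV^n$ with rapidly decreasing
$c_n$. For $V_0\in\U_\rho$ choose $g\in C_c^\infty(-\delta(V_0),\delta(V_0))$
with $\phi=g\phi$. Near $V_0$ both $g(A_V)$ and $\phi(A_V)$ are $C^1$ in $\N$
and, by Lemma \ref{bound}, continuous in $l^1$. Hence their product is $C^1$ in
$l^1$, and normality follows from the Leibniz rule. Part (2) follows from
Prop.~\ref{gap}(2) and Theorem \ref{main}.
\end{proof}

The forms $\theta_H$ differ by exact forms on their common domains. One would
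like to patch them with a partition of unity, but an infinite-dimensional von
Neumann algebra has no differentiable bump functions (see \S\ref{obstr}). The
next lemma is a substitute.

\begin{lem}\label{extend}
Let $\N$ be $\sigma$-finite. For $j\ge1$ let $\psi_j$ be a real smooth function
supported in $[-2^{-j},2^{-j}]$. There are $C^1$-functions $G_j:\U_F\to\R$ with
normal differentials and the following property. For every $V_0\in\U_F$ there
are $j_0$ and a neighbourhood of $V_0$ on which
$$G_j(V)=\tau(\psi_j(A_V))\qquad\text{for all }j\ge j_0\ .$$
\end{lem}

\begin{proof}
Since $\N$ is $\sigma$-finite, there are projections $0=p_0\le p_1\le\dots$ of
finite trace converging strongly to $1$. Let $C_n$ be the set of positive
$Y\in L^2(p_n\N p_n)$ with $\tau(Y)\le1$. It is closed and convex.

Fix $j$. For selfadjoint $T\in\N$ define
$$m_n(T)=\sup_{Y\in C_n}\bigl(\tau(TY)-j\|Y\|_2^2\bigr)\ .$$
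(This is a Moreau regularization of the support function of $C_n$.) With
$Z=p_nTp_n/2j$ we have $m_n(T)=j(\|Z\|_2^2-\dist(Z,C_n)^2)$, the distance being
taken in $L^2$. The squared distance from a closed convex subset of a Hilbert
space is $C^1$ with gradient $2(Z-Y_Z)$, where $Y_Z$ is the nearest point. Hence
$m_n$ is $C^1$ with derivative $X\mapsto\tau(XY_Z)$, a normal functional of norm
at most $1$. Furthermore
\begin{equation}\label{m}
m_n(T)\le m_{n+1}(T)\le\|T\|_2^2/4j\ .
\end{equation}

Choose a smooth function $g_j$ with values in $[0,1]$ which is supported in
$[-2^{1-j},2^{1-j}]$ and equals $1$ near $[-2^{-j},2^{-j}]$. Choose a smooth
$\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,\frac14]$ and $\beta=0$ on
$[\frac12,\infty)$. We set
$$b_n(V)=\beta\bigl(m_n(g_j(A_V))\bigr),\qquad
y_n(V)=\tau\bigl((p_n-p_{n-1})\psi_j(A_V)\bigr)$$
and
$$G_j=\sum_{n\ge1}b_ny_n\ .$$
The functions $b_n$ and $y_n$ are $C^1$ on $\U_F$ with normal differentials, and
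the $b_n$ have a Lipschitz constant independent of $n$. We examine the series
near a point $V_0$.

Suppose that $\delta(V_0)\le2^{-j}$. Then $T=g_j(A_{V_0})$ is the identity on a
projection of infinite trace. So there is a projection $P$ with $TP=P$ and
$4j<\tau(P)<\infty$. The elements $Y_n=p_nPp_n/\tau(P)\in C_n$ satisfy
$\tau(TY_n)\to1$ and $j\|Y_n\|_2^2\le j/\tau(P)<\frac14$. Hence $m_n(T)>\frac12$
for some $n$. By continuity and \eqref{m}, all $b_{n'}$ with $n'\ge n$ vanish on
one neighbourhood of $V_0$. There the sum is finite.

Suppose that $\delta(V_0)>2^{-j}$. By Lemma \ref{localform} the map
$V\mapsto(y_n(V))_n$ is $C^1$ near $V_0$ with values in the sequence space
$\ell^1$. Consider the function $(V,y)\mapsto\sum b_n(V)y_n$ on
$\U_F\times\ell^1$. Its partial derivative in $y$ is $(b_n(V))_n\in\ell^\infty$,
which is Lipschitz in $V$. By dominated convergence its partial derivative in
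$V$ exists, equals $\sum y_n\,db_n$ and is jointly continuous. So this function
is $C^1$, and hence so is $G_j$. The differential
$$dG_j=\sum y_n\,db_n+\tau\Bigl(\bigl(\textstyle\sum b_n(p_n-p_{n-1})\bigr)\,
d(\psi_j(A_V))\Bigr)$$
is normal.

Finally we let $j$ vary. Given $V_0$, choose $0<\rho<\delta(V_0)$ and a
neighbourhood on which $\tau(1_{[-\rho,\rho]}(A_V))\le C$. If $2^{1-j}\le\rho$
and $j\ge C$, then $\|g_j(A_V)\|_2^2/4j\le\frac14$ on this neighbourhood. By
\eqref{m} all $b_n$ equal $1$ there, and $G_j(V)=\tau(\psi_j(A_V))$.
\end{proof}

\begin{theorem}\label{global}
Let $\N$ be $\sigma$-finite. There is a continuous, normal, closed one-form
$\omega$ on the whole of $\U_F$ that computes the spectral flow. In particular,
the integral of $\omega$ over any continuous loop of selfadjoint Breuer-Fredholm
operators of finite length in the gap metric is the spectral flow of the loop.
\end{theorem}

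\begin{proof}
Fix a smooth transition function $H$ with $\supp H'\subset[-1,1]$, and let
$H_j(x)=H(2^jx)$. Apply Lemma \ref{extend} to $\psi_j=H_{j+1}-H_j$ and put
$S_j=G_1+\dots+G_{j-1}$. By Lemma \ref{localform}, on $\U_{2^{-j}}$ the
continuous normal form $\omega_j=\theta_{H_j}-dS_j$ computes the spectral flow
with endpoint function $\eta_j=\eta_{H_j}+S_j$. We have
$$\eta_{j+1}(V)-\eta_j(V)=G_j(V)-\tau(\psi_j(A_V))\ .$$
Hence every point has a neighbourhood on which $\eta_j$ is independent of $j$
for large $j$. The same then holds for $\omega_j$, since a continuous form is
determined by its integrals. So $\omega=\lim\omega_j$ and $\eta=\lim\eta_j$ are
defined on $\U_F$, and $\omega$ is continuous and normal. Formula
\eqref{computes} holds for short paths and thus, by additivity, for all paths.
\end{proof}

For the ordinary spectral flow there is a second construction. It uses the
determinant of $(D-iK)(D+iK)^{-1}$, which is the determinant of the
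characteristic function, in the sense of Liv\v sic, of the dissipative operator
$D+iK$. Determinant formulas for the spectral flow of operators with trace class
resolvent can be found in \cite{pw}. Here the summability is supplied by $K$
alone.

Let $\N=B(\Hi)$ and $\tau=\Tr$. For $V\in\U_F$ and a positive trace class
operator $K$ that is injective on $\Ker(1-V)$ we put
$$M_\pm=(1-V)\pm K(1+V),\qquad z(V,K)=\det(M_-M_+^{-1})\ .$$
The operators $M_\pm$ are Fredholm of index zero, and they are injective. To see
this, let $M_\pm x=0$ and $y=(1+V)x$. Since $\langle(1-V)x,y\rangle$ is
imaginary, $\langle Ky,y\rangle=0$. Hence $Ky=0$, so $Vx=x$ and $Kx=0$, and
therefore $x=0$. As $M_--M_+$ is trace class, $z(V,K)$ is defined and nonzero.
It is continuous in $(V,K)$ and real-analytic in $V$.

\begin{theorem}\label{analytic}
Let $\N=B(\Hi)$ with $\Hi$ separable, and fix an injective positive trace class
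operator $K$. The real-analytic one-form $\omega=\frac1{2\pi}\im(z^{-1}dz)$,
$z=z(\cdot,K)$, computes the spectral flow on the whole of $\U_F$.

If $(D_t)$ is a path of selfadjoint Fredholm operators with common domain which
is $C^1$ in $B(\dom D_0,\Hi)$ and has invertible endpoints, then
$$\spfl((D_t))=\frac1\pi\int_0^1
\Tr\bigl(K(D_t+iK)^{-1}\dot D_t(D_t-iK)^{-1}\bigr)\,dt+\eta(D_1)-\eta(D_0)\ ,$$
where $\eta(D)=\frac1\pi\Tr\arctan(K^{1/2}D^{-1}K^{1/2})$.
\end{theorem}

\begin{proof}
Let $(V_t)$ be a piecewise $C^1$-path. It lies in some $\U_\rho$. Let $g$ be a
continuous function that is positive on $(-\rho,\rho)$ and zero elsewhere. The
operators $K_{s,t}=sK+(1-s)g(A_{V_t})$, $s\in[0,1]$, are positive, injective on
$\Ker(1-V_t)$ and continuous in the trace norm. So $z_{s,t}=z(V_t,K_{s,t})$ is a
continuous function on $[0,1]^2$ without zeros. For $s=0$ we have
$M_-M_+^{-1}=e^{2\pi iH(A_{V_t})}$, where $H$ is the transition function given
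on $(-\pi,\pi)$ by
$$H(a)=1-\tfrac1\pi\arg\bigl(\tan\tfrac a2+ig(a)\bigr)\ .$$
If $(V_t)$ is a loop, the winding number of $z_{0,t}$ is thus $\spfl((V_t))$ by
\eqref{sf}. It equals the winding number of $z_{1,t}$, which is the integral of
$\omega$. This proves the first assertion.

Now let $V_t=\kappa(D_t)$. Then $M_\pm=2(D_t\pm iK)(D_t+i)^{-1}$. Choose $\rho$
so small that $g(A_{V_k})=0$ for $k=0,1$. If $\lambda_n$ are the eigenvalues of
$K^{1/2}D_k^{-1}K^{1/2}$, then
$$z_{s,k}=\prod_n\frac{1-is\lambda_n}{1+is\lambda_n}\ .$$
So $\arg z_{s,k}$ changes by $-2\pi\eta(D_k)$ as $s$ runs from $0$ to $1$. The
total change of $\arg z_{s,t}$ around the boundary of the square is zero, hence
$\spfl((D_t))=\int\omega+\eta(D_1)-\eta(D_0)$. Finally
$W_t=M_-M_+^{-1}=1-2iK(D_t+iK)^{-1}$ satisfies
$$\dot W_tW_t^{-1}=2iK(D_t+iK)^{-1}\dot D_t(D_t-iK)^{-1}\ .$$
The trace of this operator is imaginary and equals $\dot z/z$.
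\end{proof}

\section{Obstructions}
\label{obstr}

The endpoint functions $\eta_H$ are invariant under unitary conjugation, so they
cancel for paths with conjugate endpoints. The global constructions above use
the auxiliary data $(p_n)$ or $K$ and lose this invariance. It can be kept if
one gives up continuity.

\begin{prop}\label{bounded}
For every $\N$ there is a locally bounded one-form on $\U_F$ that computes the
spectral flow with an endpoint function invariant under unitary conjugation.
\end{prop}

\begin{proof}
Let $H$ be a smooth transition function with $\supp H'\subset[-1,1]$, and let
$H^r(x)=H(x/r)$. If $\tau(1)<\infty$, then $\theta_H$ will do. Otherwise let
$r(V)$ be the minimum of $\varphi(1-\re V)$ over the states $\varphi$ vanishing
on $K(\N)$, and choose a minimizing state $\varphi_V$. The function $r$ is
Lipschitz, and $0<r(V)=1-\cos\delta(V)<\delta(V)$. With $r=r(V)$ define
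$$\omega_V(X)=(\theta_{H^r})_V(X)+r^{-2}\tau\bigl(A_VH'(A_V/r)\bigr)\,
\varphi_V(\re X),\qquad\eta(V)=\eta_{H^r}(V)\ .$$
Then $\eta$ is invariant, and $\omega$ is locally bounded by Lemma \ref{bound}.

For a $C^1$-path and $0<r<\delta(V_t)$ let
$E(t,r)=\spfl((V_s)_{s\in[0,t]})-\eta_{H^r}(V_t)$. Its partial derivatives
$\partial_tE=\theta_{H^r}(\dot V_t)$ and
$\partial_rE=-r^{-2}\tau(A_{V_t}H'(A_{V_t}/r))$ are continuous. The function
$s\mapsto\varphi_{V_t}(1-\re V_s)-r(V_s)$ has a minimum at $s=t$. Hence
$\frac d{dt}r(V_t)=-\varphi_{V_t}(\re\dot V_t)$ for almost all $t$. Thus the
Lipschitz function $E(t,r(V_t))$ has derivative $\omega_{V_t}(\dot V_t)$ almost
everywhere, which gives \eqref{computes}.
\end{proof}

The two negative results hold already on the manifold $\F$ of bounded operators.
For the first we use that a separable Banach space on which there is a nonzero
$C^1$-function with bounded support has a separable dual
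\cite[Chapter II]{dgz}. In particular there is no such function on $\ell^1$. All
sequence spaces in this section are real.

\begin{theorem}\label{noinv}
Let $\N$ be a factor with $\tau(1)=\infty$. There is no continuous one-form on
$\F$ whose integral equals the spectral flow for all piecewise $C^1$-paths with
unitarily conjugate endpoints.
\end{theorem}

\begin{proof}
Suppose that $\omega$ is such a form. Choose orthogonal equivalent projections
$q_0,q_1,\dots$ of trace $c\in(0,\infty)$. Let $(\ve_n,v_n)_{n\ge1}$ be a
sequence of pairs consisting of a sign and a finitely supported rational vector
in the closed unit ball of $\ell^\infty$, in which each such pair occurs
infinitely often. For $y\in\ell^1$ with $\|y\|<1$ and $r\in\R$ put
$$F(y,r)=rq_0+\sum_{n\ge1}\ve_n(1+\langle v_n,y\rangle)q_n
+\Bigl(1-\sum_{n\ge0}q_n\Bigr)\in\F$$
and $h(y,r)=\omega_{F(y,r)}(q_0)$. The coefficients $1$ and $-1$ both occur
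infinitely often, so $F(y,-1)$ and $F(y,1)$ are conjugate. Therefore
\begin{equation}\label{total}
\int_{-1}^1h(y,r)\,dr=c\ .
\end{equation}

Let $r=\ve_n(1+\langle v_n,y\rangle)$ and $F=F(y,r)$. There is a unitary in $\N$
that commutes with $F$ and exchanges $q_0$ and $q_n$. So the broken line from
$F+sq_0$ through $F$ to $F+sq_n$ has conjugate endpoints and spectral flow zero.
Differentiating its integral at $s=0$ we get $\omega_F(q_0)=\omega_F(q_n)$. This
holds for infinitely many $n$, while $\sum_n|\omega_F(q_n)|\le\|\omega_F\|$.
Hence $h(y,r)=0$. By continuity,
\begin{equation}\label{vanish}
h(y,r)=0\qquad\text{if }1-\|y\|\le|r|\le1+\|y\|\ .
\end{equation}

The affine map $(y,r)\mapsto F(y,r)$ has a convex domain, so loops in this domain
have spectral flow zero. Hence the pullback of $\omega$ is $df$ for a
$C^1$-function $f$. For $0<a<1$ the function
$$u(y)=c-\int_{-a}^ah(y,r)\,dr=c-f(y,a)+f(y,-a)$$
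is $C^1$. By \eqref{total} and \eqref{vanish} it vanishes for $1-a\le\|y\|<1$,
and $u(0)\ne0$ if $a$ is small. Its extension by zero is a nonzero
$C^1$-function on $\ell^1$ with bounded support, a contradiction.
\end{proof}

For the second result we use Ekeland's variational principle \cite{e}: if $\Psi$
is continuous and bounded below on a complete metric space $M$, then for
$x_0\in M$ and $\ve>0$ there is $x\in M$ with $\Psi(x)\le\Psi(x_0)$ and
$\Psi(x')\ge\Psi(x)-\ve\,d(x,x')$ for all $x'\in M$.

\begin{lem}\label{countable}
Let $\Gamma\subset[0,1]$, and let $g$ be a real $C^1$-function on the open unit
ball of $\ell^\infty(\Gamma)$ with $dg_x\in\ell^1(\Gamma)$ for all $x$. Let
$|s|<1$. Then $g(s1_{\{\alpha\}})=g(0)$ for all but countably many
$\alpha\in\Gamma$.
\end{lem}

\begin{proof}
We may assume $s>0$. Let $X\subset\ell^\infty(\Gamma)$ be the closure of the set
of restrictions of continuous functions on $[0,1]$. Since $X$ is separable and
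$dg$ is continuous, one countable set $\Gamma_0$ supports $dg_x$ for all
$x\in X$ with $\|x\|<1$. Fix $\alpha\in\Gamma\setminus\Gamma_0$. Let $\tilde x$
be $x$ with the entry $x_\alpha$ replaced by $s$, and let
$\Phi(x)=g(x)-g(\tilde x)$. For $x\in X$ the entry of
$d\Phi_x\in\ell^1(\Gamma)$ at $\alpha$ vanishes. We have to show that
$\Phi(0)=0$.

Let $\ve>0$. We apply Ekeland's principle with $x_0=0$ to
$$\Psi(x)=|\Phi(x)-\Phi(0)|-2\ve x_\alpha$$
on the closed set
$M=\{x\in X\mid 0\le x_\beta\le x_\alpha\le s\text{ for all }\beta\in\Gamma\}$,
and obtain a point $x$. There is $v\in X$ with $0\le v\le1$, $v_\alpha=1$ and
$|d\Phi_x(v)|<\ve$: any such function supported close enough to $\alpha$ will
do. If $x_\alpha<s$, then for small $t>0$ we have $x+tv\in M$ and
$\Psi(x+tv)<\Psi(x)-\ve t$, contrary to the choice of $x$. Thus $x_\alpha=s$, so
$\Phi(x)=0$. Now $\Psi(x)\le\Psi(0)=0$ gives $|\Phi(0)|\le2\ve s$, and $\ve$ was
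arbitrary.
\end{proof}

\begin{theorem}\label{nonsep}
Let $\N$ be a semifinite factor. A continuous normal one-form computing the
spectral flow exists on $\F$ if and only if $\N$ is $\sigma$-finite. The same
holds for $\U_F$.
\end{theorem}

\begin{proof}
By Theorem \ref{global} it remains to exclude such a form $\omega$ on $\F$ when
$\N$ is not $\sigma$-finite. In that case a maximal orthogonal family of
equivalent projections of trace $c\in(0,\infty)$ is uncountable. So a corner of
$\N$ contains the von Neumann algebra $\prod_{\alpha\in\Gamma}B(\ell^2(\Z))$,
where $\Gamma\subset[0,1]$ is uncountable and rank one projections have trace
$c$.

Let $T(r)={\rm diag}(\dots,-1,-1,r,1,1,\dots)\in B(\ell^2(\Z))$. The shift
conjugates $T(1)$ to $T(-1)$. Let $\gamma:[-1,1]\to B(\ell^2(\Z))$ be a smoothly
parametrized loop that runs linearly from $T(0)$ to $T(1)$, then through unitary
conjugates of $T(1)$ to $T(-1)$, and then linearly back to $T(0)$, with
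$\gamma(s)$ invertible for $|s|<1$. Its ordinary spectral flow is $1$. Put
$$F(x)=\Bigl(\bigoplus_{\alpha\in\Gamma}\gamma(x_\alpha)\Bigr)\oplus1\in\N\ .$$
On the open unit ball of $\ell^\infty(\Gamma)$ this is a $C^1$-map with
invertible values. Hence $F^*\omega=dg$ for a $C^1$-function $g$, and
$dg_x\in\ell^1(\Gamma)$ since $\omega$ is normal. For each $\alpha$ the path
$F(s1_{\{\alpha\}})$, $s\in[-1,1]$, is a smooth loop in $\F$ with spectral flow
$c$. Thus
$$c=\lim_{s\uparrow1}\bigl(g(s1_{\{\alpha\}})-g(-s1_{\{\alpha\}})\bigr)\ .$$
By Lemma \ref{countable} there is an $\alpha$ for which this difference vanishes
for all rational $s\in(0,1)$. This contradicts $c>0$.
\end{proof}

\section{Varying boundary conditions}
\label{example}

Let $\M\subset B(\Hi_0)$ be a von Neumann algebra with a faithful normal finite
trace $\tr$, for instance a group von Neumann algebra. Let
$\N=B(L^2[0,1])\,\bar\otimes\,\M$ with $\tau=\Tr\otimes\tr$. For a $C^1$-path
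$(u_t)$ of unitaries in $\M$ consider
$$D_t=-i\frac d{dx},\qquad
\dom D_t=\{f\in H^1([0,1],\Hi_0)\mid f(1)=u_tf(0)\}\ .$$
The domain determines $u_t$, and the spectrum of $D_t$ is all of $\R$ if that of
$u_t$ is the whole circle. In general, therefore, such a path satisfies the
hypotheses of none of the formulas in \cite{w1}, \cite{cps} and \cite{aclr}.

Solving $(D_t+i)f=g$ we find $R_t=S\otimes1+T\otimes(u_t-e)^{-1}$, where
$$(Sg)(x)=i\int_0^xe^{x-y}g(y)\,dy,\qquad(Tg)(x)=i\int_0^1e^{1+x-y}g(y)\,dy\ .$$
Since $S$ and $T$ are compact, $(R_t)$ is a $C^1$-path in $K(\N)$. By
Prop.~\ref{gap} the path $(D_t)$ is $\R$-absolutely continuous.

For a bounded Borel function $b$ with compact support, $b(D_t)$ has the integral
kernel $\sum_{n\in\Z}b(\lambda_n)e^{i\lambda_n(x-y)}$, where
$\lambda_n=\arg u_t+2\pi n$. For real $\lambda$
$$\int_0^1e^{-i\lambda x}(Te^{i\lambda\,\cdot})(x)\,dx
=-ie^{-i\lambda}\,\frac{(e^{i\lambda}-e)^2}{(\lambda+i)^2}\ .$$
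Inserting this into \eqref{res} we obtain
$$\tau(\dot D_t\,b(D_t))
=\tr\Bigl(i^{-1}u_t^*\dot u_t\sum_{n\in\Z}b(\arg u_t+2\pi n)\Bigr)\ .$$
Theorem \ref{main} with the discontinuous weight $h=\frac1{2\pi}1_{(-\pi,\pi]}$
now gives
$$\frac1{2\pi}\int_{-\pi}^{\pi}\spfl((D_t-\lambda))\,d\lambda
=\frac1{2\pi i}\int_0^1\tr(u_t^*\dot u_t)\,dt\ .$$
If $u_0$ and $u_1$ are conjugate in $\M$, the left hand side equals
$\spfl((D_t))$. The spectral flow is then the winding number of the boundary
condition.

\end{document}
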